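\documentclass[11pt, leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,enumitem,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Diffusive decay in the viscoelastic Klein-Gordon equation\\ without a sign condition}
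\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gar\'enaux and de Rijk showed that small localized solutions of the viscoelastic Klein-Gordon equation on the line decay diffusively if the resonant cubic coefficient is negative. We prove diffusive decay for every smooth nonlinearity, and for every localized solution that converges to the rest state, whatever its initial size. The key observation is that a resonant term which is too large to be a perturbation creates phase gradients, which the viscosity then dissipates. We also show that our rates are attained for generic small data. If the resonant coefficient is positive, the rescaled amplitude grows to order one on an exponentially long time scale, which we compute. For large viscosity it then saturates at a universal self-similar profile.
\end{abstract}

\section{Introduction}

This paper concerns the decay of localized solutions to
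\begin{align}\label{e:KG}
u_{tt}+u-\partial_x^2u-\alpha\partial_x^2u_t=N(u),\qquad u(x,t)\in\R,\ x\in\R,\ t\ge0,
\end{align}
where $\alpha>0$ and $N(0)=N'(0)=0$. The equation describes a Kelvin-Voigt medium subject to the restoring force $u-N(u)$. Solutions of the linearized equation oscillate with unit frequency and spread like the heat kernel~\cite{DI}; see~\cite{DPS} for recent results on linear energy decay. At this rate, neither quadratic nor cubic terms are automatically negligible.

The closest earlier work is that of Gar\'enaux and de Rijk~\cite{GdR}. They removed the nonresonant terms and found that the remaining cubic term is proportional to
\[
\sigma=3N'''(0)+5N''(0)^2.
\]
For $\sigma<0$ they proved that small localized solutions are global and decay diffusively, with a logarithmic gain~\cite[Theorem~1.1]{GdR}. For $\sigma\ge0$ they obtained existence and decay up to times $\exp(\eps/E_0)$, where $E_0$ is the size of the data~\cite[Theorem~1.2]{GdR}. They left open whether solutions can blow up, and they expected a global result for $\sigma=0$ and an instability for $\sigma>0$~\cite[Remarks~1.3 and~1.4]{GdR}.

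The role of $\sigma$ is visible in the ansatz $u\approx\Re(\re^{\ri t}A)$, which leads to the complex Ginzburg-Landau equation
\begin{align}\label{e:CGL}
A_t=dA_{xx}-\ri\gamma|A|^2A,\qquad d=\frac{\alpha-\ri}{2},\qquad\gamma=\frac{\sigma}{48}.
\end{align}
Its heat kernel $G_t(x)=(4\pi dt)^{-1/2}\re^{-x^2/(4dt)}$ satisfies
\begin{align}\label{e:omega}
-\ri\gamma\int_\R|G_t|^2G_t\de x=\frac{\omega}{t},\qquad\omega=\frac{-\ri\gamma}{2\pi\sqrt{3\alpha^2+1-2\ri\alpha}},
\end{align}
with the principal square root, so that $\Re\omega$ has the sign of $\sigma$. The mass $m$ of a small solution $A\approx mG_t$ therefore obeys $tm'\approx\omega|m|^2m$, and this ODE blows up if $\sigma>0$. The corresponding condition $\Re\omega\le0$ appears in the work of Hayashi, Kaikina and Naumkin~\cite{HKN1,HKN2}, who obtained logarithmically corrected asymptotics for small solutions of Ginzburg-Landau equations.

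We remove the sign condition. Global existence is the easy part, as it follows from the energy. The difficulty is the rate: for $\sigma>0$ generic solutions leave the perturbative regime, however small the data. We show that the nonlinear phase rotation then enhances the dissipation enough to stop the growth. That a term $\ri|A|^2A$ creates small scales was exploited on tori by Kuksin~\cite{Kuksin}; see also~\cite{HK}. Our compactness argument is in the spirit of the linear theory of enhanced dissipation of Constantin, Kiselev, Ryzhik and Zlato\v{s}~\cite{CKRZ}. We use no result from these three papers.

\subsection{Main results}

Throughout, $\alpha>0$, $s\in(\frac12,1]$, and $N\in C^4(\R)$ satisfies $N(0)=N'(0)=0$. We write $\|\cdot\|_q$ for the norm of $L^q(\R)$, set $\|f\|_{L^2_s}=\|(1+x^2)^{s/2}f\|_2$, and put $\delta=(2s-1)/8$. The data $(u,u_t)(0)=(u_0,u_1)$ are taken in $X=(H^2\cap L^2_s)\times L^2_s$ and are measured by
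\[
E_0=\|u_0\|_\infty+\|u_0\|_{L^2_s}+\|u_1\|_{L^2_s}.
\]
A classical solution on $[0,T)$ is a solution in the class
\[
C([0,T),H^2)\cap C^1([0,T),L^2)\cap C^1((0,T),H^2)\cap C^2((0,T),L^2).
\]

\begin{theorem}[Global existence and diffusive decay]\label{t:main}
There are $M_0,\eps>0$ such that every datum in $X$ with $E_0<\eps$ gives rise to a unique global classical solution of~\eqref{e:KG}. For all $t\ge0$ it satisfies $\|u(t)\|_\infty+\|(u,u_t)(t)\|_2\le M_0E_0$ and
\begin{align}\label{e:decay}
\|u(t)\|_\infty\le\frac{M_0\cA(t)}{\sqrt{1+t}},\qquad\|(u,u_t)(t)\|_2\le\frac{M_0\cA(t)}{(1+t)^{1/4}},
\end{align}
where
\[
\cA(t)=\begin{cases}E_0\big(1+E_0^2\log(1+t)\big)^{-1/2}&\text{if }\sigma<0,\\
E_0&\text{if }\sigma=0,\\
E_0&\text{if }\sigma>0\text{ and }E_0^2\log(1+t)\le\eps,\\
1&\text{if }\sigma>0\text{ and }E_0^2\log(1+t)>\eps.\end{cases}
\]
If $\sigma<0$, then in addition
\begin{align}\label{e:pointwise}
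|u(x,t)|\le\frac{M_0\cA(t)}{\sqrt{1+t}}\exp\Big(-\frac{\alpha x^2}{2(1+\alpha^2)(1+t)}\Big)+\frac{M_0}{\sqrt{1+t}\,\log(2+t)^{3/2}}.
\end{align}
\end{theorem}

In~\cite[Theorem~1.1]{GdR} the Fourier transforms of the data are small in $W^{1,1}\cap W^{1,\infty}$, and that norm controls $E_0$ with $s=1$. So Theorem~\ref{t:main} contains that result, and it raises the exponent in the last term of~\eqref{e:pointwise} from $\frac23$ to $\frac32$. The restriction $s>\frac12$ is necessary already for $N=0$: the function $u_0=(1+x^2)^{-1/2}/\log(2+x^2)$ lies in $L^2_{1/2}$, but $\hat u_0(k)\to\infty$ as $k\to0$, so~\eqref{e:decay} fails. For $\sigma=0$ it suffices that the Fourier transforms of the data be small in $L^1\cap L^\infty$, by Proposition~\ref{p:zero}. This is the extension expected in~\cite[Remark~1.3]{GdR}.

The next theorem shows that the rates in~\eqref{e:decay} are attained. We call a datum \emph{exceptional} if $\|(u,u_t)(t)\|_2=O(t^{-1/4-\delta})$ as $t\to\infty$.

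\begin{theorem}[Generic asymptotics]\label{t:asym}
If $\eps$ is small enough, the exceptional data form a meagre subset of the open set $\{E_0<\eps\}\subset X$. For all other data in this set the following holds as $t\to\infty$, uniformly in $x$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sigma<0$, there is $\phi_0\in\R$ such that, with $\phi(t)=t+\frac{\Im\omega}{2|\Re\omega|}\log\log t+\phi_0$,
\[
u(x,t)=\frac{\Re\big(\re^{\ri\phi(t)}G_t(x)\big)}{\sqrt{2|\Re\omega|\log t}}+O\Big(\frac{\log\log t}{\sqrt t\,(\log t)^{3/2}}\Big).
\]
\item If $\sigma=0$, there is $m_\infty\ne0$ such that $u(x,t)=\Re(m_\infty\re^{\ri t}G_t(x))+O(t^{-(1+\delta)/2})$.
\item If $\sigma>0$, then $\limsup t^{1/2}\|u(t)\|_\infty\ge c_0$ and $\limsup t^{1/4}\|u(t)\|_2\ge c_0$, where $c_0>0$ does not depend on the data.
\item If $\sigma>0$ and $\alpha\ge\alpha_0$, where $\alpha_0$ depends only on $s$, there is a real function $\phi$ such that
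\[
u(x,t)=\frac1{\sqrt{\gamma t}}\Re\Big(\re^{\ri\phi(t)}\Psi\big(x\sqrt{2/(\alpha t)}\big)\Big)+o(t^{-1/2}).
\]
Here $\Psi\neq0$ is the profile of a self-similar solution of~\eqref{e:CGL}. It depends neither on the data nor on $N$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Transition time]\label{t:time}
Let $\sigma>0$ and let $c_1>0$ be sufficiently small. Take $(f_0,f_1)\in X$ with $m_0=\int(f_0-\ri f_1)\de x\ne0$. For the solution with datum $\epsilon(f_0,f_1)$, let $T_\epsilon$ be the first time $t\ge1$ at which $t^{1/4}\|(u,u_t)(t)\|_2\ge c_1$. Then
\[
\lim_{\epsilon\downarrow0}\epsilon^2\log T_\epsilon=\frac1{2|m_0|^2\Re\omega}.
\]
\end{theorem}

Thus~\eqref{e:decay} holds for all times with $\cA=E_0$ if and only if $\sigma\le0$, and the time scale $\exp(\eps/E_0^2)$ in Theorem~\ref{t:main} is optimal up to the constant. The instability anticipated in~\cite{GdR} does occur in the rescaled norms, where it saturates. In the unscaled norms the rest state is asymptotically stable for every $N$.

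Finally, the diffusive rate does not require small data.

\begin{theorem}[Large data]\label{t:large}
If $\sigma=0$, assume in addition that $N\in C^5$. There is $\eps_0>0$ with the following property. Let $u$ be a maximal classical solution with datum in $X$, and suppose that $\|u(t_*)\|_\infty+\|(u,u_t)(t_*)\|_2\le\eps_0$ at some time $t_*$. Then $u$ is global and
\[
\limsup_{t\to\infty}\big(t^{1/2}\|u(t)\|_\infty+t^{1/4}\|(u,u_t)(t)\|_2\big)<\infty.
\]
For $\sigma\ne0$ this quantity is bounded independently of the data. If $N'<1$ on $\R$, for instance if $N(u)=-u^3$, then a time $t_*$ exists for every datum in $X$.
\end{theorem}

\begin{remark}
Two finer questions are not settled here. For $\sigma>0$ and $\alpha<\alpha_0$ we do not identify a limit profile, and the lower bound in (iii) is proved only along a sequence of times. For $\sigma<0$ we prove the logarithmic gain only for small data.
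\end{remark}

\subsection{Technical summary}

We work mostly in physical space. Let $\cE$ be the energy and $n(t)^2=\sqrt t\,\cE(t)$. Energy estimates show that the scale-invariant weighted and gradient norms of the solution are controlled by averages of $n$ over the past. The task is thus to bound $n$.

A pointwise normal form turns~\eqref{e:KG} into a perturbation of~\eqref{e:CGL}. Suppose that $K=n(T)^2$ is large. After parabolic rescaling and normalization in $L^2$, the solution $Z$ satisfies
\[
Z_\tau=\ri TZ-\ri\gamma K|Z|^2Z+o(K),
\]
while $Z_y$ stays bounded in $L^2_{y,\tau}$, because the dissipation cannot exceed the available energy. We cannot expect $Z$ to have a nontrivial limit as $K\to\infty$, since it rotates rapidly. Instead we pass to the limit in the two-point function $\Gamma=Z(y)\overline{Z(y')}$ and the density $\rho=|Z|^2$, and find $(\rho(y)-\rho(y'))\Gamma=0$. Hence $\rho$ is locally constant where it is positive, so it vanishes. The energy must therefore have been dissipated or have left the parabolic region, and the weighted estimate limits the latter. This bounds $n$ for either sign of $\sigma$.

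When $n$ is small, we follow~\cite{GdR} in splitting the solution into a Gaussian and a remainder of zero mass, and we derive an ODE for the mass. We do so from an arbitrary starting time, which yields the lower bounds. For large $\alpha$ the cubic growth in this ODE is weak and is balanced by a quintic damping. This produces the profile $\Psi$.

\paragraph{Organization.} Notation is fixed in~\S\ref{s:not}. Energy and gradient estimates occupy~\S\ref{s:energy} and~\S\ref{s:grad}, and the normal form is derived in~\S\ref{s:normal}. The bound on $n$ is proved in~\S\ref{s:res}. We treat small amplitudes in~\S\ref{s:red} and large viscosity in~\S\ref{s:self}. The theorems are proved in~\S\ref{s:proofs}.

\section{Notation and function spaces}\label{s:not}

Unless stated otherwise, the constants $c,C>0$, and those implicit in $\lesssim$ and in the two-sided bound $\approx$, depend only on $\alpha$, $s$ and $N$. We write $\hat f(k)=\int\re^{-\ri kx}f(x)\de x$, and $\langle\cdot,\cdot\rangle$ for the pairing of $H^{-1}$ with $H^1$ that extends the $L^2$-product. Note that $4\delta=s-\frac12\le\frac12$. The inequalities $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ and $\|f'\|_2^2\le\|f\|_2\|f''\|_2$ are used without comment.

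The unweighted size of the data is
\[
D_0=\|u_0\|_\infty+\|(u_0,u_1)\|_2\le E_0.
\]
In~\S\ref{s:energy}--\S\ref{s:self} we assume $D_0\le\eps_0$, where $\eps_0\le1$ is decreased finitely many times. The data lie in $H^2\times L^2$, and they lie in $X$ whenever a weighted quantity appears.

\section{Global existence and energy estimates}\label{s:energy}

The operator $(u,w)\mapsto(w,u_{xx}-u+\alpha w_{xx})$ with domain $H^2\times H^2$ generates an analytic semigroup on $H^2\times L^2$~\cite[Proposition~2.2]{Webb}. By~\cite[\S7.1]{Lunardi}, each datum in $H^2\times L^2$ has a unique maximal classical solution. It depends continuously on the datum, and it is global unless $\|N(u(t))\|_2$ is unbounded on a finite interval; see also~\cite[\S3]{GdR}.

Since $u_0$ need not be small in $H^1$, we subtract $h=\re^{-t/\alpha}u_0$, which satisfies $h+\alpha h_t=0$. Put
\[
v=u-h,\qquad w=v_t,\qquad U=(v,w),\qquad p=v+\alpha w.
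\]
Then $U(0)=(0,u_1+u_0/\alpha)$ and
\begin{align}\label{e:v}
w_t=-v+p_{xx}+N(v)+g,\qquad g=N(v+h)-N(v)-(1+\alpha^{-2})h.
\end{align}
The energy density $\en=\frac12(|U|^2+v_x^2)-\int_0^vN$ obeys
\begin{align}\label{e:local}
\en_t=(wp_x)_x-\alpha w_x^2+gw.
\end{align}
To recover the dissipation of $v_x$ we add a compensating term, as in~\cite{SK}. It uses the operator $\cK=-\partial_x^2(1-\partial_x^2)^{-1}$, which is an $L^2$-contraction with $|\langle f_1,\cK f_2\rangle|\le\|f_1'\|_2\|f_2'\|_2$.

\begin{lemma}\label{l:energy}
The solution is global, $|g|\lesssim|h|$, and $\en\approx|U|^2+v_x^2$. There is a function $\cE$ with
\begin{align}\label{e:energy}
\cE\approx\int\en\de x+D_0^2\re^{-t/\alpha},\qquad\cE'\le-c\|U_x\|_2^2,\qquad\cE\lesssim D_0^2.
\end{align}
Moreover, $\|U(t)\|_{H^1}+\|v_{xx}(t)\|_2\lesssim D_0$ for $t\ge1$.
\end{lemma}

\begin{proof}
As long as $\|v\|_\infty$ stays below a small fixed constant, the claims on $g$ and $\en$ hold, and
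\begin{align}\label{e:cross}
\begin{split}
\frac{\mathrm d}{\mathrm dt}\langle w,\cK v\rangle&=\langle w,\cK w\rangle-\|v_x\|_2^2-\alpha\langle w_x,\cK v_x\rangle+\langle N(v)+g,\cK v\rangle\\
&\le-\tfrac12\|v_x\|_2^2+C\|w_x\|_2^2+\|g\|_2\|v\|_2.
\end{split}
\end{align}
For a small fixed $\iota>0$, the function $\cE_0=\int\en+\iota\langle w,\cK v\rangle\approx\int\en$ therefore satisfies
\[
\cE_0'+c\|U_x\|_2^2\le CD_0\re^{-t/\alpha}\sqrt{\cE_0}.
\]
Hence $\cE_0\lesssim D_0^2$ and $\|v\|_\infty\lesssim D_0$. By continuity these bounds persist, so the solution is global. Take $\cE=\cE_0+CD_0^2\re^{-t/\alpha}$ with $C$ large.

Finally, $p$ and $q=\alpha v_{xx}-w$ solve
\[
p_t-\alpha p_{xx}=w+\alpha(N(v)+g-v),\qquad q_t+q/\alpha=v-w/\alpha-N(v)-g.
\]
The right-hand sides, as well as $p$ and $q(0)$, are $O(D_0)$ in $L^2$. Thus $\|q\|_2\lesssim D_0$, and heat smoothing on $[t-1,t]$ gives $\|p_x(t)\|_2\lesssim D_0$ for $t\ge1$.
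\end{proof}

Let $I(t)=\int(1+t+x^2)^s\en\de x$. For $t\ge1$ define the scale-invariant quantities
\[
n(t)=t^{1/4}\cE(t)^{1/2},\qquad J(t)=t^{-4\delta}I(t)+E_0^2t^{-2}.
\]
Then $n^2\lesssim J$.

\begin{lemma}\label{l:weight}
The function $J$ is continuous, $J(1)\approx E_0^2$, and for $1\le t_0\le t$,
\begin{align}\label{e:J}
J(t)\lesssim\Big(\frac{t_0}t\Big)^{4\delta}J(t_0)+\int_{t_0}^t\Big(\frac\tau t\Big)^{4\delta}n(\tau)^2\frac{\mathrm d\tau}\tau.
\end{align}
\end{lemma}

\begin{proof}
Let $\phi=((1+t+x^2)^{-s}+R^{-1})^{-1}$. This weight is bounded, and $|\phi_t|+|\phi_{xx}|+\phi_x^2/\phi\lesssim(1+t)^{s-1}$ uniformly in $R\geq1$. By~\eqref{e:local} and integration by parts,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\phi\,\en&=\int\big(\phi_t\en+\phi_{xx}vw+\phi_xw_x(v-\alpha w)-\alpha\phi w_x^2+\phi gw\big)\\
&\le C(1+t)^{s-1}\cE+C(1+t)^{-3}\Big(E_0^2+\int\phi\,\en\Big).
\end{align*}
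Apply Gronwall's lemma and let $R\to\infty$. We get $I(1)\lesssim E_0^2$ and $I(t)\lesssim I(t_0)+E_0^2t_0^{-2}+\int_{t_0}^t\tau^{s-1}\cE\de\tau$, which gives~\eqref{e:J}. Now repeat the computation with $\phi$ multiplied by the square of a cut-off to $|x|\ge L$. This shows that the tails of the integral $I$ tend to zero as $L\to\infty$, locally uniformly in $t$. So $I$ is continuous.
\end{proof}

\section{Gradient estimates}\label{s:grad}

The next lemma applies both to $U_x$ and to differences of solutions. The quadratic nonlinearity is removed by a cubic correction of the energy, in the manner of~\cite{HITW}.

\begin{lemma}\label{l:lin}
Let $U^1,U^2$ be as in Lemma~\ref{l:energy}, let $U^\circ=(v^\circ,w^\circ)$ be their average, and set
\[
\mu(t)=\re^{-t/\alpha}+\sum_{j=1,2}\big(\|U^j\|_\infty^2+\|U^j_x\|_2^2\big).
\]
Suppose that $\varphi\in C^1([1,\infty),H^1)\cap C^2([1,\infty),H^{-1})$ and $\psi=\varphi_t$ satisfy
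\[
\psi_t=-\varphi+(\varphi+\alpha\psi)_{xx}+(N''(0)v^\circ+V)\varphi+f_x,
\]
where $\|V\|_\infty\lesssim\mu$ and $f\in C([1,\infty),L^2)$. Put $\Phi=(\varphi,\psi)$. Then there is $\cH\approx\|\Phi\|_2^2+\|\varphi_x\|_2^2$ with
\[
\cH'+c\|\Phi_x\|_2^2\le C\mu\|\Phi\|_2^2+C\|f\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $B=\|U_x^\circ\|_2\|\Phi\|_\infty+\|U^\circ\|_\infty\|\Phi_x\|_2$. By Lemma~\ref{l:energy}, $B^2\lesssim\mu\|\Phi\|_2^2+\eps_0^2\|\Phi_x\|_2^2$. Computing as in~\eqref{e:cross}, we find that $\cH_0=\frac12(\|\Phi\|_2^2+\|\varphi_x\|_2^2)+\iota\langle\psi,\cK\varphi\rangle$ satisfies
\[
\cH_0'+c\|\Phi_x\|_2^2\le N''(0)\int v^\circ\varphi\psi+C\mu\|\Phi\|_2^2+C(B+\|f\|_2)\|\Phi_x\|_2.
\]
For $\mathcal T=\frac13\int\big(v^\circ(\varphi^2-\psi^2)+w^\circ\varphi\psi\big)$ we have
\[
\mathcal T'-\int v^\circ\varphi\psi=\tfrac13\langle w_t^\circ+v^\circ,\varphi\psi\rangle+\tfrac13\langle\psi_t+\varphi,w^\circ\varphi-2v^\circ\psi\rangle.
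\]
Insert the equations and integrate by parts once. The right-hand side is then bounded in modulus by $C\mu\|\Phi\|_2^2+CB(\|\Phi_x\|_2+\|f\|_2)$. Since $|\mathcal T|\lesssim\eps_0\|\Phi\|_2^2$, the function $\cH=\cH_0-N''(0)\mathcal T$ has the stated properties for small $\eps_0$.
\end{proof}

\begin{lemma}\label{l:grad}
Let $H(t)=t^{3/2}(\|U_x\|_2^2+\|v_{xx}\|_2^2)$. For $1\le t_0\le t$,
\[
H(t)\lesssim\Big(\frac{t_0}t\Big)^{1/2}\big(H(t_0)+D_0^2t_0^{-2}\big)+\int_{t_0}^t\Big(\frac\tau t\Big)^{1/2}\big(n^2+n^{10}\big)(\tau)\frac{\mathrm d\tau}\tau.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:lin} with $U^1=U^2=U$, $\Phi=U_x$ and $f=g$. We have
\[
\mu\|U_x\|_2^2\lesssim\|U\|_2^{5/2}\|U_{xx}\|_2^{3/2}+\eps_0^2\|U_{xx}\|_2^2+D_0^2\re^{-t/\alpha}.
\]
Young's inequality gives $\cH'+c\|U_{xx}\|_2^2\lesssim\|U\|_2^{10}+D_0^2\re^{-t/\alpha}$. Also $\cH\lesssim\|U\|_2\|U_{xx}\|_2+\|U_{xx}\|_2^2$. For a large constant $L$ it follows that
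\[
\big((t+L)^2\cH\big)'\lesssim\|U\|_2^2+t^2\|U\|_2^{10}+D_0^2t^{-3}\lesssim t^{-1/2}(n^2+n^{10})+D_0^2t^{-3}.
\]
Integrate from $t_0$ to $t$.
\end{proof}

We measure the solution by $a=(J+H)^{1/2}$. This function is continuous, $a(1)\approx E_0$, and
\begin{align}\label{e:memory}
a(t)^2\lesssim\Big(\frac{t_0}t\Big)^{4\delta}a(t_0)^2+\int_{t_0}^t\Big(\frac\tau t\Big)^{4\delta}\big(n^2+n^{10}\big)(\tau)\frac{\mathrm d\tau}\tau.
\end{align}
Directly from the definitions,
\begin{gather}
\|U\|_1+t^{1/4}\|U\|_2+t^{1/2}\|U\|_\infty+t^{3/4}\|U_x\|_2+t^{-2\delta}\|(t+x^2)^{s/2}U\|_2+E_0/t\lesssim a,\label{e:norms}\\
n\lesssim t^{1/4}\|U\|_2+t^{-1/2}a.\label{e:n}
\end{gather}

\section{Eliminating nonresonant terms}\label{s:normal}

Instead of a normal form in Fourier space~\cite{Shatah,GdR}, we use the classical normal form of the anharmonic oscillator at each point $x$. Let $\xi=v-\ri w$.

\begin{lemma}\label{l:normal}
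There is a polynomial $\Theta\colon\R^2\to\C$ with $\Theta(U)=\xi+O(|U|^2)$ and
\[
w\Theta_v+(N(v)-v)\Theta_w=\ri\Theta-\ri\gamma|\Theta|^2\Theta+\cR(U),
\]
where $|\cR(U)|+|U||D\cR(U)|\lesssim|U|^4$ for $|U|\le1$. If $N\in C^5$, one can arrange that $|\cR(U)|\lesssim|U|^5$.
\end{lemma}

\begin{proof}
The left-hand side is the derivative of $\Theta$ along $\dot\xi=\ri\xi-\ri N(\Re\xi)$. Adding $\xi^j\bar\xi^l$ to $\Theta$ changes $\dot\Theta-\ri\Theta$ by $\ri(j-l-1)\xi^j\bar\xi^l$ and by terms of higher order. Thus all monomials of degree $2$, $3$ or $4$ other than $|\xi|^2\xi$ can be removed successively. With $\kappa_j=N^{(j)}(0)/j!$, the quadratic part of $\Theta$ is $\kappa_2(\frac14\xi^2-\frac12|\xi|^2-\frac1{12}\bar\xi^2)$. It leaves the cubic terms
\[
-\tfrac{\ri}8\kappa_3(\xi+\bar\xi)^3-\tfrac{\ri}4\kappa_2^2\big(\xi-\tfrac13\bar\xi\big)(\xi+\bar\xi)^2,
\]
in which $|\xi|^2\xi$ has the coefficient $-\ri(\frac38\kappa_3+\frac5{12}\kappa_2^2)=-\ri\gamma$.
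\end{proof}

For $t\ge1$ set $z=\Theta(U)$. Since $\|U\|_\infty\lesssim\eps_0$, we have $|z|\approx|U|$ and $|z_x|\approx|U_x|$. Equation~\eqref{e:v} becomes
\begin{align}\label{e:z1}
z_t=\ri z-\ri\gamma|z|^2z+(\Theta_wp_x)_x+R_0,\qquad R_0=\cR(U)-(\Theta_w)_xp_x+\Theta_wg.
\end{align}
As $\Theta_w=-\ri+O(|U|)$ and $-\ri p=d\xi-\bar d\bar\xi$, this can also be written as
\begin{align}\label{e:z2}
z_t=\ri z+dz_{xx}-\bar d\bar z_{xx}+\mathcal N,\qquad\mathcal N=-\ri\gamma|z|^2z+\partial_xR_1+R_0,
\end{align}
with
\begin{align}\label{e:R}
|R_1|\lesssim|U||U_x|,\qquad|R_0|\lesssim|U|^4+|U_x|^2+|h|.
\end{align}

The term $\bar z_{xx}$ can be removed at low frequencies. For a small $k_0\in(0,1]$ and $|k|\le k_0$, let
\[
\lambda(k)=-\tfrac\alpha2k^2+\ri\sqrt{1+k^2-\tfrac14\alpha^2k^4}=\ri-dk^2+O(k^4),\qquad\beta(k)=\frac{\bar dk^2}{\lambda(k)+\ri+\bar dk^2}=O(k^2).
\]
Then $(1,\beta)$ is a left eigenvector, with eigenvalue $\lambda$, of the linear system for $(\hat z,\widehat{\bar z})$. Hence
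\begin{align}\label{e:zeta}
\zeta_t=\lambda\zeta+P,\qquad\text{where}\quad\zeta=\hat z+\beta\widehat{\bar z},\quad P=\widehat{\mathcal N}+\beta\widehat{\overline{\mathcal N}}.
\end{align}
We choose $k_0$ so that $|\beta|\le\frac12$. Then $|\hat z(k)|\lesssim|\zeta(k)|+|\zeta(-k)|$.

\section{The resonant cubic term}\label{s:res}

The following proposition is the central step. It says that a solution which is large in the scale-invariant sense cannot keep its energy in the parabolic region.

\begin{proposition}\label{p:enhanced}
Let $\sigma\ne0$. For each $R\ge1$ there is $K_R$, independent of the solution, such that $T\ge1$ and $n(T)^2\ge K_R$ imply
\[
\frac1T\int_T^{2T}\int_{|x|\le R\sqrt T}\en\de x\de t\le\frac{\cE(T)}R.
\]
\end{proposition}

\begin{proof}
Suppose that the inequality fails along a sequence of solutions and times $T_j$ with $K_j=n_j(T_j)^2\to\infty$. Since $\cE\lesssim1$, we have $K_j\lesssim\sqrt{T_j}$. Therefore $T_j\to\infty$ and $\epsilon_j=(K_j/T_j)^{1/2}\to0$. For $(y,\tau)\in\R\times(1,2)$ define
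\[
Z_j=\epsilon_j^{-1}z_j(\sqrt{T_j}\,y,T_j\tau),\qquad\rho_j=|Z_j|^2,\qquad\tilde\en_j=2\epsilon_j^{-2}\en_j(\sqrt{T_j}\,y,T_j\tau).
\]
As $\epsilon_j^2\sqrt{T_j}=\cE_j(T_j)$, estimate~\eqref{e:energy} and our assumption give
\begin{align}\label{e:Zbounds}
\sup_\tau\|Z_j\|_2^2+\int_1^2\|\partial_yZ_j\|_2^2\de\tau\lesssim1,\qquad\int_1^2\int_{-R}^R\tilde\en_j\de y\de\tau>\frac2R.
\end{align}
In particular $Z_j$ is bounded in $L^6_{y,\tau}$, because $\|f\|_6^6\le\|f\|_2^4\|f'\|_2^2$. Below, ``locally'' means on each set $(-L,L)\times(1,2)$.

\medskip\noindent\textbf{Compactness of the density.}
We have $|\tilde\en_j-\rho_j|\lesssim\epsilon_j|Z_j|^3+T_j^{-1}|\partial_yZ_j|^2$, which tends to zero in $L^1$. By~\eqref{e:local},
\[
\partial_\tau\tilde\en_j=\partial_yO\big(|Z_j||\partial_yZ_j|\big)+O\big(|\partial_yZ_j|^2+T_j^{3/2}\re^{-T_j/\alpha}|Z_j|\big).
\]
Mollify in $y$ at a fixed scale $\ell$. The mollified $\tilde\en_j$ are locally bounded in $W^{1,1}$, hence locally precompact in $L^1$. Mollification changes $\rho_j$ by $O(\ell)$ in $L^1$, since $\partial_y\rho_j$ is bounded in $L^1$. So $\rho_j$ is locally precompact in $L^1$. It is also bounded in $L^3$. Along a subsequence, $\rho_j\to\rho$ locally in $L^2$, where $0\le\rho\in L^1$. By~\eqref{e:Zbounds}, $\rho\ne0$.

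\medskip\noindent\textbf{The two-point function.}
Equation~\eqref{e:z1} reads
\[
\partial_\tau Z_j=\ri T_jZ_j-\ri\gamma K_j\rho_jZ_j+\partial_yB_{1,j}+B_{0,j},
\]
where
\[
|B_{1,j}|\lesssim|\partial_yZ_j|,\qquad|B_{0,j}|\lesssim K_j\epsilon_j|Z_j|^4+\epsilon_j|\partial_yZ_j|^2+T_j^{3/2}\re^{-T_j/\alpha}.
\]
Let $\Gamma_j(y,y',\tau)=Z_j(y,\tau)\overline{Z_j(y',\tau)}$ and $B_j=\partial_yB_{1,j}+B_{0,j}$. The rotation $\ri T_j$ cancels in $\partial_\tau\Gamma_j$, and we obtain
\[
\ri\gamma K_j\big(\rho_j(y)-\rho_j(y')\big)\Gamma_j=-\partial_\tau\Gamma_j+B_j(y)\overline{Z_j(y')}+Z_j(y)\overline{B_j(y')}.
\]
Tested against a fixed function in $C_c^\infty(\R^2\times(1,2))$, the right-hand side is $O(1+K_j\epsilon_j)=o(K_j)$ by~\eqref{e:Zbounds}. Along a subsequence, $\Gamma_j\rightharpoonup\Gamma$ in $L^2$. Since $\gamma\ne0$ and $\rho_j$ converges strongly,
\begin{align}\label{e:commute}
\big(\rho(y,\tau)-\rho(y',\tau)\big)\Gamma(y,y',\tau)=0\quad\text{almost everywhere.}
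\end{align}

\noindent\textbf{Rigidity.}
The functions $\Lambda_j(\tau)=\|Z_j\|_\infty\|\partial_yZ_j\|_2$ are bounded in $L^{4/3}(1,2)$, so we may assume $\Lambda_j\rightharpoonup\Lambda$. Both $|\Gamma_j-\rho_j(y)|$ and $|\Gamma_j-\rho_j(y')|$ are at most $\Lambda_j|y-y'|^{1/2}$. These convex inequalities pass to the weak limit. Thus, for almost every $\tau$, the function $\rho(\cdot,\tau)$ is integrable and has a H\"older continuous representative. By~\eqref{e:commute},
\[
|\rho(y)-\rho(y')|\,\big(\rho(y)-\Lambda|y-y'|^{1/2}\big)\le0
\]
for almost all $y,y'$, and then for all $y,y'$ by continuity. So $\rho(\cdot,\tau)$ is constant near each point where it is positive. Each positive level set is then open and closed, and by integrability it is empty. Hence $\rho=0$, a contradiction.
\end{proof}

\begin{proposition}\label{p:bound}
Let $\sigma\ne0$. Then $\limsup_{t\to\infty}a(t)\lesssim1$. If $E_0\le1$, then $a(t)\lesssim1$ for all $t\ge1$.
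\end{proposition}

\begin{proof}
If $n(T)^2<K_R$, then $n(2T)^2\le2K_R$, since $\cE$ is nonincreasing. Otherwise, bound $\cE(2T)$ by the mean of $\cE$ over $[T,2T]$. Use Proposition~\ref{p:enhanced} for $|x|\le R\sqrt T$, and bound the remaining energy by $(R^2T)^{-s}I$. In both cases,
\[
n(2T)^2\le\frac CR\sup_{[T,2T]}J+C+2K_R,
\]
with $C$ independent of $R$. By~\eqref{e:J}, $\sup_{[1,t]}J\lesssim E_0^2+\sup_{[1,t]}n^2$. Fixing $R$ large, we obtain $\sup n\lesssim1+E_0$. Now~\eqref{e:J} gives $\limsup J\lesssim\limsup n^2<\infty$, so the same inequality yields $\limsup n\lesssim1$. The claims follow from~\eqref{e:memory}.
\end{proof}

If the resonant term vanishes, we use Schonbek's Fourier splitting~\cite{Schonbek}. No weight is needed.

\begin{proposition}\label{p:zero}
Let $\sigma=0$ and $F_0=D_0+\|\hat u_0\|_\infty+\|\hat u_1\|_\infty<\infty$. If $F_0$ is sufficiently small, or if $N\in C^5$, then for $t\ge1$
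\[
n(t)\lesssim F_0,\qquad\sqrt t\,\|u(t)\|_\infty\lesssim F_0+F_0^5.
\]
\end{proposition}

\begin{proof}
Fix $T\geq1$, let $S=\sup_{[1,T]}n$, and let $B$ be the essential supremum of $F_0+|\hat z(k,t)|$ over $|k|\le k_0$ and $1\le t\le T$. We have $\|\hat g\|_\infty\lesssim F_0\re^{-t/\alpha}$. Solving the Fourier transform of~\eqref{e:v} on $[0,1]$ gives $|\hat z(k,1)|\lesssim F_0$ for $|k|\le k_0$. Moreover,
\[
|P(k,t)|\lesssim|k|D_0\|U_x\|_2+\|U_x\|_2^2+F_0\re^{-t/\alpha}+\|\cR(U)\|_1.
\]
Since $\int_1^\infty\|U_x\|_2^2\lesssim D_0^2$ and $\int_0^\infty k^2\re^{-\alpha k^2t}\de t\le1/\alpha$, Duhamel's formula for~\eqref{e:zeta} gives $B\lesssim F_0+\int_1^T\|\cR(U)\|_1$.

From $\|U\|_2\lesssim\min\{D_0,St^{-1/4}\}$ we get $\int_1^T\|U\|_2^q\lesssim D_0^{q-4}S^4$ for $q=6,14$. H\"older's inequality then yields
\[
\int_1^T\|U\|_4^4\le\int_1^T\|U\|_2^3\|U_x\|_2\lesssim D_0^2S^2,\qquad\int_1^T\|U\|_5^5\le\int_1^T\|U\|_2^{7/2}\|U_x\|_2^{3/2}\lesssim D_0^4S.
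\]

Splitting at frequency $\kappa\le k_0$ gives $\cE\lesssim\kappa B^2+\kappa^{-2}\|U_x\|_2^2+D_0^2\re^{-t/\alpha}$. Take $\kappa^2=k_0^2L/(t+L)$ with $L$ large. By~\eqref{e:energy}, $((t+L)\cE)'\lesssim B^2t^{-1/2}$, so $S\lesssim B$.

Thus $S\lesssim F_0+D_0^2S^2$, and $S\lesssim F_0+D_0^4S$ if $N\in C^5$. For small $F_0$ the first bound gives $S\lesssim F_0$ by continuity in $T$. The second does so for small $\eps_0$. Lemma~\ref{l:grad} supplies the $L^\infty$-bound.
\end{proof}

\section{Reduced equations}\label{s:red}

We now describe the solution while $a$ is small. Put
\[
m(t)=\re^{-\ri t}\int z\de x,\qquad r=z-m\re^{\ri t}G_t,\qquad b(t)=t^{1/4}\|r\|_2+t^{1/2}\|r\|_\infty.
\]
By~\eqref{e:norms} we have $|m|+b\lesssim a$ and
\begin{align}\label{e:uapprox}
\big\|u-\Re(m\re^{\ri t}G_t)\big\|_\infty\lesssim bt^{-1/2}+(a^2+E_0)t^{-1}.
\end{align}

\begin{proposition}\label{p:reduced}
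There is $\eta_0\in(0,1]$ with the following property. Suppose that $t_0\ge1$ and $a\le\eta_0$ on $[t_0,T]$. Let $a_0=a(t_0)$ and $\chi(t)=(t_0/t)^{\delta/2}$. Then on $[t_0,T]$
\begin{gather}
a\lesssim|m|+a_0\chi^2,\qquad b\lesssim|m|^3+\chi\,(|m|+a_0\chi^2),\label{e:ab}\\
\big|tm'-\omega|m|^2m\big|\lesssim|\gamma||m|^5+\chi\,(|m|+a_0\chi^2).\label{e:ODE}
\end{gather}
\end{proposition}

\begin{proof}
For $f\ge0$ write $f^*(t)=\sup_{t_0\le\tau\le t}(\tau/t)^\delta f(\tau)$. Note that $f^{**}=f^*$ and $(\chi^2)^*=\chi^2$. Until the last step, the constants do not depend on $\eta_0$. By~\eqref{e:norms} and~\eqref{e:R},
\begin{align}\label{e:sources}
\big\|(\sqrt t+|x|)|z|^3\big\|_1\lesssim a^3t^{-1/2},\qquad\|R_1\|_1\lesssim a^2t^{-1},\qquad\|R_0\|_1\lesssim a^2t^{-3/2}+E_0t^{-3}.
\end{align}
Evaluating~\eqref{e:zeta} at $k=0$ gives $\re^{\ri t}m'=P(0,t)=\int(R_0-\ri\gamma|z|^2z)$. With~\eqref{e:omega} and $E_0\le a_0t_0$ we obtain
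\begin{align}\label{e:ODE0}
\big|tm'-\omega|m|^2m\big|\lesssim|\gamma|a^2b+a^2t^{-1/2}+a_0\chi^3.
\end{align}

\noindent\textbf{Bound on the remainder.} We claim that
\begin{align}\label{e:b}
b\lesssim(a^*)^3+\chi a^*.
\end{align}
For $t\le4t_0$ this follows from $b\lesssim a$. Fix $t>4t_0$, set $t_1=\sqrt{t_0t}\in[\sqrt t,t/2]$, and write $a^*=a^*(t)$. Let $[f]=t^{1/4}\|f\|_{L^2(-k_0,k_0)}+t^{1/2}\|f\|_{L^1(-k_0,k_0)}$. For fixed $j\ge0$ and $1\le\tau\le t$,
\begin{align}\label{e:kernel}
\big[\,|k|^j\re^{\lambda(t-\tau)}\big]\lesssim t^{1/2}(1+t-\tau)^{-(1+j)/2}.
\end{align}
Put $\zeta_1(k,\tau)=\zeta(k,\tau)-\re^{\lambda\tau}m(\tau)$. The $L^1\cap L^2$-norms of $\hat z$ on $|k|>k_0$ and of $\beta\widehat{\bar z}$ on $|k|\le k_0$ are $O(\|z_x\|_2)$. Also $|\re^{\lambda t}-\re^{\ri t}\hat G_t|\lesssim k^4t\re^{-\alpha k^2t/2}$ for $|k|\le k_0$, and $\hat G_t$ is exponentially small for $|k|>k_0$. Hence $b(t)\lesssim[\zeta_1(t)]+at^{-1/4}$.

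We have $\partial_\tau\zeta_1-\lambda\zeta_1=P(k,\tau)-\re^{(\lambda-\ri)\tau}P(0,\tau)$ and $|\re^{(\lambda-\ri)\tau}-1|\lesssim\min\{1,k^2\tau\}$. So~\eqref{e:sources} gives
\[
|\partial_\tau\zeta_1-\lambda\zeta_1|\lesssim a^3\tau^{-1}\min\{1,|k|\sqrt\tau\}+|k|a\tau^{-1}+a\tau^{-3/2}.
\]
By the Cauchy-Schwarz inequality, $|\hat z(k)-\hat z(0)|\lesssim|k|^{4\delta}\||x|^sz\|_2$. It follows that $|\zeta_1(k,t_1)|\lesssim a(t_1)(|k|\sqrt{t_1})^{4\delta}$. Apply Duhamel's formula on $[t_1,t]$, using~\eqref{e:kernel} and $a(\tau)\le(t/\tau)^\delta a^*$. The initial value and the three source terms contribute to $[\zeta_1(t)]$ at most a constant times
\[
a^*(t_1/t)^\delta,\qquad(a^*)^3,\qquad a^*t^{-1/4},\qquad a^*(t/t_1)^\delta t_1^{-1/2},
\]
respectively. For the cubic term we take $j=1$ on $[t_1,t/2]$, using $3\delta<\frac12$, and $j=0$ on $[t/2,t]$. The other three expressions are at most $\chi a^*$. This proves~\eqref{e:b}.

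\medskip\noindent\textbf{Bound on $a$.}
By~\eqref{e:n} and~\eqref{e:b}, $n\lesssim|m|+(\eta_0+\chi)a^*$. We use this when $\chi\le\eta_0$, and otherwise we use $n(t)\le(t/t_0)^{1/4}n(t_0)$. Thus
\[
n\le C(|m|+\eta_0a^*)+C(\eta_0)a_0\chi^2.
\]
Estimate~\eqref{e:memory} implies $a^*\lesssim a_0\chi^2+n^*$. By~\eqref{e:ODE0}, $|tm'|\lesssim\eta_0a+a_0\chi^2$. Integrating this from $\tau$ to $t$ gives $|m|^*\le|m|+C(\eta_0a^*+a_0\chi^2)$. Altogether,
\[
a^*\le C|m|+C\eta_0a^*+C(\eta_0)a_0\chi^2.
\]
Fixing $\eta_0$ small, we get $a^*\lesssim|m|+a_0\chi^2$. Insert this into~\eqref{e:b} and~\eqref{e:ODE0}.
\end{proof}

\section{Self-similar solutions at large viscosity}\label{s:self}

Let $\sigma>0$. In the variables $A=(\gamma t)^{-1/2}W(y,\theta)$, $y=x\sqrt{2/(\alpha t)}$, $\theta=\log t$, equation~\eqref{e:CGL} becomes
\begin{align}\label{e:W}
W_\theta=\cL W-\ri|W|^2W,\qquad\cL W=DW_{yy}+\tfrac12(yW)_y,\qquad D=1-\ri/\alpha.
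\end{align}
Let $Y$ be the space of continuous functions that vanish at infinity and have finite norm $\|W\|_Y=\|W\|_\infty+\|(1+|y|)^{2\delta}W\|_1$. Let $Y_0$ be its subspace of functions with zero mean. The space $Y$ is an algebra, and $H^1\cap L^2_s$ embeds compactly into it. With $\cG_\tau(y)=(4\pi D\tau)^{-1/2}\re^{-y^2/(4D\tau)}$ and $\cG=\cG_1$, we have $\cL\cG=0$ and
\[
\re^{\theta\cL}W=\int\cG_{1-\re^{-\theta}}\big(\cdot-\re^{-\theta/2}y'\big)W(y')\de y'.
\]
This is a strongly continuous semigroup on $Y$, so~\eqref{e:W} defines a local semiflow $S(\theta)$ on $Y$. For $\frac12\le\tau\le1$ we have $\|\cG_\tau(\cdot-y')-\cG_\tau\|_Y\lesssim|y'|^{2\delta}$. Therefore $|V|_0=\sup_{\theta\ge0}\re^{\delta\theta}\|\re^{\theta\cL}V\|_Y$ is an equivalent norm on $Y_0$, uniformly in $\alpha\in[1,\infty]$.

\begin{proposition}\label{p:profile}
There is $\alpha_0=\alpha_0(s)$ such that for $\alpha\ge\alpha_0$ equation~\eqref{e:W} has a solution $\re^{\ri\Omega\theta}\Psi$ with $\Omega\in\R$ and $0\neq\Psi\in Y$, and such that the following holds for some $c_2>0$. For each $\varrho_1>0$ the circle $\mathcal C=\{\re^{\ri\phi}\Psi:\phi\in\R\}$ has a neighborhood $\mathcal O$ that contains
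\[
\big\{M(\cG+V):M\in\C,\ \varrho_1\le|M|^2\le c_2,\ V\in Y_0,\ |V|_0\le c_2\big\},
\]
and $\operatorname{dist}_Y(S(\theta)W,\mathcal C)\to0$ as $\theta\to\infty$, uniformly for $W\in\mathcal O$.
\end{proposition}

\begin{proof}
In this proof, $c$, $C$ and $\varrho_0$ depend only on $s$. Write $W=M(\cG+V)$ with $M=\int W\neq0$ and $V\in Y_0$, and let $\varrho=|M|^2$. Then~\eqref{e:W} is equivalent to
\[
\dot M=\varrho\,\ell(V)M,\qquad\dot V=\cL V+\varrho\,Q(V),
\]
with the polynomial maps
\[
\ell(V)=-\ri\int|\cG+V|^2(\cG+V),\qquad Q(V)=-\big(\ri|\cG+V|^2+\ell(V)\big)(\cG+V)\in Y_0.
\]

\noindent\textbf{The profile.} For $|\varrho|\le\varrho_0$ small, the contraction principle yields a small solution $V_\varrho$ of $V=\varrho\int_0^\infty\re^{\theta\cL}Q(V)\de\theta$. It satisfies $\cL V_\varrho+\varrho Q(V_\varrho)=0$, and it is smooth in $\varrho$ with bounds uniform in $\alpha$. Let $F(\varrho)=2\Re\ell(V_\varrho)$. The value
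\[
F(0)=\frac1{2\pi}\Im\big(2|D|^2+D^2\big)^{-1/2}
\]
is positive and tends to $0$ as $\alpha\to\infty$.

At $\alpha=\infty$ the function $\cG$ is real, and $Q(0)=-\ri\kappa(\cG_{1/3}-\cG)$ with $\kappa=\int\cG^3>0$. Thus $\partial_\varrho V_\varrho|_{\varrho=0}=\ri f$ with $f=-\kappa\int_0^\infty(\cG_{1-\frac23\re^{-\theta}}-\cG)\de\theta$, and $F'(0)=2\int\cG^2f$. This number is negative, because $\int\cG^2\cG_\tau$ is a positive multiple of $(\tau+\frac12)^{-1/2}$.

By dominated convergence $F'(0)$ is continuous in $1/\alpha$, and $F''$ is uniformly bounded. After decreasing $\varrho_0$, we thus have $-C\le F'\le-c$ on $[0,\varrho_0]$ for all large $\alpha$. So $F$ has a zero $\varrho_*>0$, and $\varrho_*\to0$ as $\alpha\to\infty$. Set $\Psi=\sqrt{\varrho_*}(\cG+V_{\varrho_*})$ and $\ri\Omega=\varrho_*\ell(V_{\varrho_*})$.

\medskip\noindent\textbf{Attraction.} Let $\Xi=V-V_\varrho$. As long as $\varrho\le\varrho_0$ and $|\Xi|_0\le1$,
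\[
\dot\varrho=\varrho^2\big(F(\varrho)+O(|\Xi|_0)\big),\qquad\dot\Xi=\cL\Xi+\varrho\big(Q(V)-Q(V_\varrho)\big)-\dot\varrho\,\partial_\varrho V_\varrho.
\]
In the sense of upper right derivatives, this gives
\begin{align*}
\tfrac{\mathrm d}{\mathrm d\theta}|\Xi|_0&\le-(\delta-C\varrho)|\Xi|_0+C\varrho^2|\varrho-\varrho_*|,\\
\tfrac{\mathrm d}{\mathrm d\theta}|\varrho-\varrho_*|&\le-c\varrho^2|\varrho-\varrho_*|+C\varrho^2|\Xi|_0.
\end{align*}
Put $\Lambda=2C/c$ and $\mathcal V=|\Xi|_0+\Lambda|\varrho-\varrho_*|$. Decrease $\varrho_0$ so that $\Lambda\varrho_0\le1$ and $C\varrho_0+\Lambda C\varrho_0^2\le\delta/2$. Then increase $\alpha_0$ so that $\varrho_*\le\varrho_0/4$. On the set $\{\mathcal V\le\Lambda\varrho_0/2\}$ we have
\[
\dot{\mathcal V}\le-\tfrac\delta2|\Xi|_0-C\varrho^2|\varrho-\varrho_*|.
\]
Hence this set is forward invariant, and $\int_0^\infty|\Xi|_0\de\theta\le1/\delta$. When $\varrho\le\varrho_*$ we have $\frac{\mathrm d}{\mathrm d\theta}\varrho^{-1}\le C|\Xi|_0$. So $\varrho^{-1}\le\max\{\varrho(0)^{-1},\varrho_*^{-1}\}+C/\delta$ for all $\theta$. Consequently $\mathcal V\to0$ at a uniform exponential rate on
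\[
\mathcal O=\big\{\mathcal V\le\Lambda\varrho_0/2,\ \varrho\ge\min\{\varrho_1,\varrho_*/2\}\big\}.
\]
For $\varrho\le\varrho_*$ we have $\mathcal V\le|V|_0+C\varrho+\Lambda\varrho_0/4$, which gives the stated inclusion for small $c_2$.
\end{proof}

To a solution of~\eqref{e:KG} we associate $W^u(y,\log t)=\sqrt{\gamma t}\,\re^{-\ri t}z(y\sqrt{\alpha t/2},t)$.

\begin{lemma}\label{l:shadow}
For each $L>0$ we have $\sup_{0\le\vartheta\le L}\|W^u(\theta+\vartheta)-S(\vartheta)W^u(\theta)\|_Y\to0$ as $\theta\to\infty$, uniformly over all solutions with $E_0\le\eps_0$.
\end{lemma}

\begin{proof}
Take any sequence of such solutions and any times $T_j\to\infty$. For $1\le\tau\le\re^L$ set $A_j(x,\tau)=\sqrt{T_j}\,\re^{-\ri T_j\tau}z_j(\sqrt{T_j}\,x,T_j\tau)$. By Proposition~\ref{p:bound}, $A_j$ is bounded in $H^1\cap L^2_s$. By~\eqref{e:z2} and~\eqref{e:R},
\[
\partial_\tau A_j=d\,\partial_x^2A_j-\bar d\,\re^{-2\ri T_j\tau}\partial_x^2\bar A_j-\ri\gamma|A_j|^2A_j+O(T_j^{-1/2})\quad\text{in }H^{-1}.
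\]
Thus the $A_j$ are equicontinuous in $H^{-1}$ and take values in a compact subset of $Y$. A subsequence converges in $C([1,\re^L],Y)$. The oscillating term tends to zero in distributions, by the Riemann-Lebesgue lemma. So the limit solves~\eqref{e:CGL}. Uniqueness and continuous dependence for $S$ give the claim along the subsequence. Since the original sequence was arbitrary, the lemma follows.
\end{proof}

\section{Proof of main results}\label{s:proofs}

A dot denotes the derivative with respect to $\theta=\log t$. We fix $\eta\le\eta_0$ so small that, whenever $a\le\eta$, we have $4|\omega||m|^2\le\delta$ and the quintic error in~\eqref{e:ODE} is at most $\frac12|\Re\omega||m|^3$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:energy} gives global existence, the bound by $M_0E_0$, and all claims for $t\le1$. By~\eqref{e:norms}, estimate~\eqref{e:decay} follows once we show $a\lesssim\cA$. The last case in the definition of $\cA$ is covered by Proposition~\ref{p:bound}.

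For the other cases, apply Proposition~\ref{p:reduced} with $t_0=1$ on the maximal interval on which $a\le\eta$. Let $\kappa=\Re\omega+\frac12|\Re\omega|$, which has the sign of $\sigma$. Then
\[
\tfrac{\mathrm d}{\mathrm d\theta}|m|\le\kappa|m|^3+C\re^{-\delta\theta/2}(|m|+E_0),
\]
so $|m|\le C_1E_0\exp(\max\{\kappa,0\}\int_0^\theta|m|^2)$. Hence $|m|\le2C_1E_0$ for all $\theta$ if $\sigma\le0$. If $\sigma>0$, a continuity argument gives the same bound for $E_0^2\theta\le\eps$, provided $\eps$ is small. By~\eqref{e:ab}, $a\le CE_0<\eta$ in these ranges, so the maximal interval covers them.

If $\sigma<0$, we now have $\frac{\mathrm d}{\mathrm d\theta}|m|\le\kappa|m|^3+CE_0\re^{-\delta\theta/2}$. For large $M$ the function
\[
ME_0(1+E_0^2\theta)^{-1/2}-\tfrac{2C}\delta E_0\re^{-\delta\theta/2}
\]
is a supersolution that exceeds $|m|$ initially. So $|m|\lesssim\cA$. By~\eqref{e:ab}, $a\lesssim\cA$ and $b\lesssim\log(2+t)^{-3/2}$. Finally,~\eqref{e:pointwise} follows from~\eqref{e:uapprox} and $\Re\frac1{4d}=\frac\alpha{2(1+\alpha^2)}$.
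\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asym}]
\textbf{The mass equation.} Suppose that the datum is not exceptional and that $a\le\eta$ on some interval $[t_0,\infty)$. The second condition is automatic if $\sigma\le0$. By~\eqref{e:ab}, $t^\delta|m|$ is unbounded. Wherever $t\geq t_0$ and $t^\delta|m|\ge1$, estimate~\eqref{e:ODE} reads
\begin{align}\label{e:logm}
\dot m/m=\omega|m|^2+O(|\gamma||m|^4)+O(\re^{-\delta\theta/2}),
\end{align}
where the last constant may depend on the solution. By the choice of $\eta$, the function $t^\delta|m|$ is increasing at every such time that is large enough. Hence~\eqref{e:logm} holds for all large $t$.

If $\sigma=0$, then~\eqref{e:logm} gives $m=m_\infty+O(t^{-\delta/2})$ with $m_\infty\ne0$. Assertion (ii) follows from~\eqref{e:uapprox} and~\eqref{e:ab}.

If $\sigma<0$, then $q=|m|^{-2}$ satisfies $\dot q=2|\Re\omega|+O(1/q)+O(\re^{-\delta\theta/2}q)$, where the first error is at most $|\Re\omega|$. Gronwall's lemma gives $q=O(\theta)$, so the second error is integrable. Hence $q\ge|\Re\omega|\theta-O(1)$, and then $q=2|\Re\omega|\theta+O(\log\theta)$. The imaginary part of~\eqref{e:logm} now reads
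\[
\frac{\mathrm d}{\mathrm d\theta}\arg m=\frac{\Im\omega}{2|\Re\omega|\theta}+O(\theta^{-2}\log\theta).
\]
Integrating, and using~\eqref{e:uapprox} and~\eqref{e:ab}, we obtain (i).

If $\sigma>0$, then $\frac{\mathrm d}{\mathrm d\theta}\log|m|\ge\frac12\Re\omega|m|^2-O(\re^{-\delta\theta/2})$. Thus $|m|$ is bounded below and then unbounded, which contradicts $a\le\eta$. So every nonexceptional solution has $\limsup a\ge\eta$. By~\eqref{e:memory},~\eqref{e:n} and $a\lesssim1$, it has $\limsup t^{1/4}\|U\|_2\ge c$. To pass from $U$ to $v$, we use the identity $w(t)=v(t+1)-v(t)-\int_t^{t+1}(t+1-\tau)w_\tau\de\tau$ in $H^{-1}$, together with~\eqref{e:v} and $\|w\|_2\lesssim\|w\|_{H^{-1}}+\|w_x\|_2$. This gives
\[
\|w(t)\|_2\lesssim\sup_{[t,t+1]}\|v\|_2+t^{-3/4}.
\]
The $L^2$-statement in (iii) follows. The $L^\infty$-statement follows from $\|v\|_2^2\le\|v\|_1\|v\|_\infty\lesssim\|v\|_\infty$.

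\medskip\noindent\textbf{Proof of (iv).} Fix $\alpha\ge\alpha_0$ and a small $\eta_1<\eta$. For small $\eps$, a nonexceptional solution has a first time $t_1$ with $a(t_1)=\eta_1$. By the proof of Theorem~\ref{t:main}, $t_1\to\infty$ uniformly as $\eps\to0$. For small $\eps$,~\eqref{e:ab} thus gives $|m(t_1)|\approx\eta_1$ and $b(t_1)\lesssim\eta_1^3$. Hence $W^u(\log t_1)=M(\cG+V)$ with $V\in Y_0$ and
\[
|M|\approx\eta_1,\qquad\|V\|_\infty\lesssim\eta_1^2,\qquad\|V\|_{L^2_s}\lesssim1.
\]
By interpolation, $|V|_0\to0$ as $\eta_1\to0$. Fixing $\eta_1$ small, we conclude that $W^u(\log t_1)$ lies in a set $\mathcal O$ from Proposition~\ref{p:profile} that does not depend on the datum.

Let $\epsilon>0$ be so small that the $2\epsilon$-neighborhood of $\mathcal C$ lies in $\mathcal O$. Choose $L$ such that $S(\vartheta)\mathcal O$ is within $\epsilon$ of $\mathcal C$ for all $\vartheta\ge L$. Lemma~\ref{l:shadow}, applied with $2L$, yields $\theta_\epsilon$ with the following property: if $\theta\ge\theta_\epsilon$ and $W^u(\theta)\in\mathcal O$, then $W^u$ is within $2\epsilon$ of $\mathcal C$ on $[\theta+L,\theta+2L]$. By induction this then holds on $[\theta+L,\infty)$. Apply this first with one fixed $\epsilon$, taking $\eps$ so small that $\log t_1\ge\theta_\epsilon$. It shows that $W^u$ eventually stays in $\mathcal O$. Applying it with every $\epsilon$ gives $\operatorname{dist}_Y(W^u(\theta),\mathcal C)\to0$. Since $u=\Re z+O(1/t)$, this proves (iv).

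\medskip\noindent\textbf{Exceptional data are meagre.} They form the union of the relatively closed sets
\[
\mathcal X_l=\big\{E_0<\eps:\ \|(u,u_t)(t)\|_2\le l\,t^{-1/4-\delta}\text{ for all }t\ge1\big\},\qquad l\in\mathbb N.
\]
We show that $\mathcal X_l$ has no interior point. Constants may now depend on $l$. On $\mathcal X_l$, estimates~\eqref{e:n},~\eqref{e:memory} and $a\lesssim1$ give $a\lesssim t^{-\delta}$. Thus $m\to0$, and $|m'|\lesssim t^{-1-3\delta}$ by~\eqref{e:sources}, which requires only $a\lesssim1$. Hence
\begin{align}\label{e:fastmass}
|m(t)|\lesssim t^{-3\delta}.
\end{align}

Suppose that $(u_0,u_1)$ is an interior point. Fix a real $f\in C_c^\infty(\R)$ with $\int f=1$. For large $T$ let $\kappa=T^{-5\delta/2}$ and $f_T=\kappa T^{-1/2}f(\cdot/\sqrt T)$. Then $\|f_T\|_{L^2_s}\lesssim\kappa T^{2\delta}\to0$, so $(u_0,u_1+f_T)\in\mathcal X_l$. Label the two solutions by $1$ and $2$, and let $\Phi=(\varphi,\psi)=U^2-U^1$.

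The two solutions share the same $h$, so Lemma~\ref{l:lin} applies to $\Phi$ without a forcing term, and $\int_1^\infty\mu\lesssim1$. Together with the usual energy estimate on $[0,1]$, it gives
\[
\sup_{t\ge0}\|\Phi\|_2^2+\int_1^\infty\|\Phi_x\|_2^2\de t\lesssim\|f_T\|_2^2\lesssim\kappa^2T^{-1/2}.
\]
The function $\re^{-\ri t}\int(\varphi-\ri\psi)$ equals $-\ri\kappa$ at $t=0$. Its derivative is $-\ri\re^{-\ri t}\int(N(u^2)-N(u^1))=O(\|\Phi\|_2)$. At $t=1$ it differs from $m^2-m^1$ by $O(\|\Phi\|_2)$. So $|m^2(1)-m^1(1)|\ge\kappa(1-CT^{-1/4})$. For $t\ge1$, subtracting the two equations~\eqref{e:z1} gives
\begin{align*}
|(m^2-m^1)'|&\lesssim\sum_{j=1,2}\int\Big(\big(|U^j|^2+|U^j_x|^2+|h|\big)|\Phi|+|U_x^j||\Phi_x|\Big)\de x\\
&\lesssim t^{-3/4-\delta}\|\Phi\|_2+t^{-3/4}\|\Phi_x\|_2.
\end{align*}
The integral of this over $[1,T]$ is $O(\kappa T^{-\delta})$. Therefore $|m^2(T)-m^1(T)|\ge\frac12T^{-5\delta/2}$ for large $T$, which contradicts~\eqref{e:fastmass}.
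\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:time}]
Here $o(1)$ refers to $\epsilon\downarrow0$ with $(f_0,f_1)$ fixed, and it is uniform in $t$. The bound $a\lesssim\cA$ shows that $T_\epsilon>t_1:=\epsilon^{-1/2}$ and that $t^{-1/2}a=o(1)$. By~\eqref{e:n} and~\eqref{e:memory}, we have $a\le Cc_1+o(1)\le\eta$ up to time $T_\epsilon$, provided $c_1$ is small. So Proposition~\ref{p:reduced} applies there with $t_0=1$.

The derivative of $\re^{-\ri t}\int(u-\ri u_t)$ is $-\ri\re^{-\ri t}\int N(u)=O(\epsilon^2)$. Hence $m(t_1)=\epsilon m_0+O(\epsilon^{3/2})$. For $t_1\le t<T_\epsilon$, and as long as $|m|\ge\epsilon|m_0|/2$, estimate~\eqref{e:ODE} gives
\[
\tfrac{\mathrm d}{\mathrm d\theta}\log|m|=\Re\omega\,|m|^2\big(1+O(|m|^2)\big)+\vartheta(\theta),\qquad\vartheta=O(\re^{-\delta\theta/2}),
\]
uniformly in $\epsilon$, where the $O(|m|^2)$-term is at most $\frac12$ in modulus. The function $q=|m|\exp(-\int_{\log t_1}^\theta\vartheta)$ equals $(1+o(1))|m|$ and satisfies
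\[
\dot q=(1+o(1))\Re\omega\,q^3\big(1+O(q^2)\big).
\]
It increases, so the condition $|m|\ge\epsilon|m_0|/2$ persists. Since $q$ is bounded, $T_\epsilon$ is finite. At $T_\epsilon$ we have $q\approx c_1$ by~\eqref{e:ab}. Separating variables, we find
\[
\log T_\epsilon=\frac{1+o(1)}{2\epsilon^2|m_0|^2\Re\omega}+O\big(\log(1/\epsilon)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
On $[0,t_*]$ the solution is bounded, so $|N(v)+g|\le C(|v|+|h|)$ with $C$ depending on $u$. Repeat the computation in Lemma~\ref{l:weight} with the quadratic part of $\en$, treating $N(v)+g$ as the forcing. It shows that $(u,u_t)(t_*)\in X$. We restart at time $t_*$, where $D_0\le\eps_0$ and $F_0\lesssim E_0<\infty$. The decay statements then follow from Propositions~\ref{p:bound} and~\ref{p:zero}.

Now let $N'<1$ on $\R$, and allow constants to depend on the data. The potential $\Pi(u)=\frac12u^2-\int_0^uN$ is convex, and $\Pi(u)\gtrsim\min\{u^2,|u|\}$. The energy $\int(\frac12u_t^2+\frac12u_x^2+\Pi(u))$ is nonincreasing and bounds $\int\sqrt{\Pi(u)}|u_x|$. So $\|u\|_\infty$ and $\|u\|_2$ stay bounded, and $u$ is global. In particular $|g|\lesssim|h|$ and $\en\approx|U|^2+v_x^2$. Since $N'\le1-c$ on a compact interval containing the range of $v$,
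\[
\langle N(v),\cK v\rangle=\frac14\iint\re^{-|x-x'|}\big(N(v(x))-N(v(x'))\big)\big(v(x)-v(x')\big)\de x\de x'\le(1-c)\|v_x\|_2^2.
\]
This replaces the smallness used in~\eqref{e:cross}, so~\eqref{e:energy} and Lemma~\ref{l:weight} remain valid. They give $I(t)\lesssim t^s$ and $\int_0^\infty\|U_x\|_2^2\de t<\infty$. Choose $t_j\to\infty$ with $t_j\|U_x(t_j)\|_2^2\to0$. For every $R\geq1$,
\[
\|U(t_j)\|_2^2\le2R\sqrt{t_j}\,\|U(t_j)\|_2\|U_x(t_j)\|_2+CR^{-2s}.
\]
Hence $\|U(t_j)\|_{H^1}\to0$, and we may take $t_*=t_j$ with $j$ large.
\end{proof}

\end{document}
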